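\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}{\noindent\emph{Proof: }}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{{\bf Global stability for a free-boundary model\\ in price formation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Lasry--Lions model of price formation on a bounded interval. The transaction cost may depend on the price, as in the globally well-posed version of Chayes, Gonz\'alez, Gualdani and Kim. We prove that every global solution converges exponentially fast to the unique stationary state with the same masses. There is no restriction on the size of the datum, on the ratio of the masses, or on how close the price comes to the endpoints, and the constants depend on the datum only through its masses. When the cost is smooth near the limiting price, we also identify the optimal exponent.

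The main step is a global dissipation inequality for the price. It comes from test functions which solve backward heat equations driven by the sign of the deviation of the price from equilibrium.
\end{abstract}

\noindent {\bf MSC:} 35R35, 35B40, 35K15, 91B26

\section{Introduction}

A single good is traded between many buyers and many vendors. Each player has a reservation price $x$ which fluctuates at random, and the two populations have densities $f_B(x,t)$ and $f_V(x,t)$. The buyers lie below the market price $p(t)$ and the vendors above it. A buyer and a vendor who meet at $p(t)$ trade and exchange roles. Because of a transaction cost $a>0$, they return to the market at $p(t)+a$ and $p(t)-a$, respectively. For $f=f_B-f_V$ this gives the model of Lasry and Lions \cite{LL},
\be\label{LL}
f_t-f_{xx}=\lambda(t)\left[\delta_{p(t)-a}-\delta_{p(t)+a}\right],\qquad f(p(t),t)=0,\quad \lambda(t)=-f_x(p(t),t).
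\ee
We work in an interval $[0,L]$ with Neumann conditions, so that the masses $m_1=\int f_B$ and $m_2=\int f_V$ are conserved. Our question is whether the price settles down, whatever the initial state of the market.\\

Gonz\'alez and Gualdani answered it for symmetric data \cite{GG1} and, by center manifold theory, for data close to an equilibrium \cite{GG2}. Caffarelli, Markowich and Pietschmann \cite{CMP} found that a sum of translates of $f_B$ and $f_V$ by multiples of $a$ solves the heat equation. With this transformation, Caffarelli, Markowich and Wolfram \cite{CMW} proved exponential convergence on an interval for all solutions whose price stays in $(a,L-a)$ for all time. This is the strongest result on the problem that we know of.

The confinement of the price is a real restriction. Outside $(a,L-a)$ one of the sources in \eqref{LL} leaves the domain, and by \cite{CMW} this has to happen when $m_1/m_2$ is too large or too small. Chayes, Gonz\'alez, Gualdani and Kim \cite{CGGK} completed the model with a ``rescue plan'', which lowers the cost near the endpoints. They proved global existence and uniqueness for large data, and they mention global stability as a question under investigation. To our knowledge it has remained open. The transformation of \cite{CMP} relies on a constant cost. Moreover, other modifications of \eqref{LL} are known to produce periodic prices \cite{GGS}.\\

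In this paper we prove global stability for a class of price-dependent costs which contains the rescue plan. If $p_\infty$ denotes the equilibrium price and $d(p)$ the distance between the two sources, the key estimate is
\be\label{key}
\int_t^\infty\lambda\, d(p)\abs{p-p_\infty}\,d\tau\leq C\norm{f(t)-f_\infty}_{L^1}.
\ee
To prove it, we test the equation of the buyers with the solution of a backward problem. In this problem the price is frozen at $p_\infty$, and the boundary datum records the times at which the true price is below $p_\infty$. The test function is continued beyond $p_\infty$ by a reflection, which creates a corner of the right sign. When the corresponding inequality for the vendors is added, the terms with no sign cancel.

Some of the ingredients are borrowed. Treating the two populations separately, for a given price, is done in \cite{CGGK}, and backward adjoint equations for each of them are used in \cite{BPW} for data assimilation. The frozen problem describes a Brownian motion which jumps when it hits the boundary, a process studied in \cite{GK,BP,KW}. The passage from an integral bound to exponential decay is the classical argument of Datko \cite{Datko}.

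\section{Main results}

Suppose that after a transaction at price $p$ the new buyer is placed at $\alpha(p)$ and the new vendor at $\beta(p)$. The problem is
\be\label{P}
\left\{\begin{aligned}
&f_t-f_{xx}=\lambda(t)\left[\delta_{\alpha(p(t))}-\delta_{\beta(p(t))}\right]\quad\mbox{in }[0,L],\\
&f(p(t),t)=0,\quad \lambda(t)=-f_x(p(t),t),\\
&f_x(0,t)=f_x(L,t)=0,\quad f(\cdot,0)=f_I.
\end{aligned}\right.
\ee
We assume throughout that
\begin{itemize}
\item[(H1)] $\alpha,\beta:[0,L]\to[0,L]$ are Lipschitz and nondecreasing;
\item[(H2)] $\alpha(p)<p<\beta(p)$ and $d(p):=\beta(p)-\alpha(p)<L$ for $0<p<L$;
\item[(H3)] the ratio of the two costs, $(p-\alpha(p))/(\beta(p)-p)$, is nondecreasing.
\end{itemize}
The main example is the rescue plan
\be\label{rescue}
\alpha(p)=p-\min\{a,\vartheta p\},\qquad \beta(p)=p+\min\{a,\vartheta(L-p)\},
\ee
with $0<a<L/2$ and $0<\vartheta\leq1$. For $\vartheta=1$ it agrees with \eqref{LL} on all of $[a,L-a]$. Another example is $\alpha=p-\underline a(p)$, $\beta=p+\underline a(p)$, for any $1$-Lipschitz cost with $0<\underline a(p)\leq\min\{p,L-p\}$ and $\underline a<L/2$. In \cite{CGGK} the reduced cost is written with $\vartheta=1$ in the introduction and with $\vartheta=1/2$ in Section 3. Both choices are covered here, whether the reduction is applied to one source or to both.

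A \emph{solution} on $[0,T)$ is a function $f\in\mathcal C([0,T);L^1)$, continuous on $[0,L]\times(0,T)$, together with continuous functions $p(t)\in(0,L)$ and $\lambda(t)>0$ on $(0,T)$, such that:
\begin{itemize}
\item $f\geq0$ for $x<p(t)$ and $f\leq0$ for $x>p(t)$;
\item the equation and the Neumann conditions hold weakly, against test functions with vanishing derivative at $0$ and $L$;
\item the second line of \eqref{P} holds.
\end{itemize}
The last condition makes sense because $f$ is caloric near the free boundary, and it implies that $p$ and $\lambda$ are smooth. We write $f_B=f^+$, $f_V=f^-$, and assume that $m_1=\int f_I^+$ and $m_2=\int f_I^-$ are positive.

For the rescue plan, \cite[Theorem 1.1]{CGGK} provides a unique global solution for every $f_I\in\mathcal C^2[0,L]$ with $f_I'(0)=f_I'(L)=0$ and a single zero, at which $f_I'<0$. That result is not used in the proof of our estimates, which apply to any solution.\\

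For all $m_1,m_2>0$ there is exactly one stationary solution $(f_\infty,p_\infty,\lambda_\infty)$ with these masses (Lemma \ref{lemma-stationary}). Fix an integer $\nu\geq3$ and a compact interval $J\subset(\alpha(p_\infty),\beta(p_\infty))$ with $p_\infty$ in its interior. We measure the distance to equilibrium by
$$\mathcal N(t):=\norm{f(t)-f_\infty}_{W^{1,1}(0,L)}+\norm{f(t)-f_\infty}_{\mathcal C^\nu(J)}+\abs{p(t)-p_\infty}+\abs{\lambda(t)-\lambda_\infty}.$$
This controls the $L^\infty$ norm and, for suitable $J$ and $\nu$, the norm used in \cite{GG2}.

\begin{thm}\label{thm-global}
Assume (H1)--(H3) and fix any $m_1,m_2>0$. There exist $C,\gamma,t_*>0$ such that every global solution of \eqref{P} with these masses satisfies
\be\label{decay}
\mathcal N(t)\leq Ce^{-\gamma t}\norm{f_I-f_\infty}_{L^1}\quad\mbox{for all }t\geq t_*.
\ee
Moreover, for each $\epsilon>0$ there is $\rho>0$ such that, if $\norm{f_I-f_\infty}_{L^1}\leq\rho$, then $\abs{p(t)-p_\infty}<\epsilon$ as long as the solution exists.
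\end{thm}

In order to describe the best exponent, set, for $\mu=k^2\in\mathbb C$,
$$\Phi_1(p,\mu)=\frac{\cosh kp-\cosh k\alpha(p)}{k^2},\qquad \Phi_2(p,\mu)=\frac{\cosh k(L-p)-\cosh k(L-\beta(p))}{k^2}.$$
These are entire functions of $\mu$. If $\alpha,\beta$ are differentiable at $p_\infty$, we define
$$\Delta(\mu):=\left(\Phi_2\,\partial_p\Phi_1-\Phi_1\,\partial_p\Phi_2\right)(p_\infty,\mu),\qquad\gamma_*:=\inf\{-\re\mu\;:\;\Delta(\mu)=0\}.$$

\begin{thm}\label{thm-rate}
Assume in addition that $\alpha,\beta$ are $\mathcal C^2$ near $p_\infty$. Then \eqref{decay} holds, with suitable $C$ and $t_*$, for every $\gamma<\gamma_*$. If global solutions exist for an $L^1$-dense set of data with masses $m_1,m_2$ and one sign change, as they do for the rescue plan of \cite{CGGK}, then \eqref{decay} fails for every $\gamma>\gamma_*$.
\end{thm}

\begin{cor}\label{cor-LL}
Suppose that $\alpha(p)=p-a$ and $\beta(p)=p+a$ near $p_\infty$. Then every global solution of \eqref{P} solves the original equation \eqref{LL} after a time which depends on the datum only through its masses, and $\gamma_*=\pi^2/(L-a)^2$.
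\end{cor}

Thus the smallness hypothesis of \cite{GG2} is not needed, and the confinement assumed in \cite{CMW} becomes, for large times, a conclusion. Equilibria inside the rescue zone, which have no counterpart in either paper, are covered as well. The exponent $\pi^2/(L-a)^2$ is the one obtained in \cite{CMW} for confined solutions.

The paper is arranged as follows. Section \ref{section-stationary} describes the equilibria and collects some elementary inequalities. In Section \ref{section-linear} we construct the test functions. Section \ref{section-non-linear} contains the proof of \eqref{key} and of the theorems, and ends with a few remarks. The letters $C,c$ denote positive constants which do not depend on the solution or on the time interval.

\section{The stationary state}\label{section-stationary}

Let
$$l_1=\frac{p+\alpha}2,\quad h_1=\frac{p-\alpha}2,\quad l_2=L-\frac{p+\beta}2,\quad h_2=\frac{\beta-p}2,\quad M_i=2l_ih_i,$$
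all of them functions of $p$. By (H1), $l_1$ is increasing and $l_2$ is decreasing, with slopes at least $1/2$ in absolute value. Our hypotheses are invariant under the reflection $x\mapsto L-x$, $f\mapsto-f$, which exchanges buyers and vendors and the indices $1$ and $2$. We also introduce the profile
$$\Theta(x;p)=\begin{cases}p-\alpha(p),& x\leq\alpha(p),\\ p-x,&\alpha(p)\leq x\leq\beta(p),\\ p-\beta(p),& x\geq\beta(p).\end{cases}$$
It satisfies $-\Theta_{xx}=\delta_{\alpha(p)}-\delta_{\beta(p)}$ with Neumann conditions, and its positive and negative parts have masses $M_1(p)$ and $M_2(p)$.

\begin{lemma}\label{lemma-stationary}
Given $m_1,m_2>0$, there is a unique stationary solution with these masses. It is $f_\infty=\lambda_\infty\Theta(\cdot;p_\infty)$, where $\lambda_\infty M_i(p_\infty)=m_i$ for $i=1,2$.
\end{lemma}

\pf Every stationary solution has the form $\lambda\Theta(\cdot;p)$. By (H3), the quotient $M_1/M_2=(l_1/l_2)(h_1/h_2)$ is strictly increasing. It tends to $0$ as $p\to0$ and to $\infty$ as $p\to L$, so it takes the value $m_1/m_2$ exactly once. \qed\\

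For a reference price $y\in(0,L)$ we set
$$r_i(p)=\frac{M_i(p)}{M_i(y)},\qquad D=r_1-r_2,\qquad \omega(p)=d(p)\abs{p-y},\qquad \kappa_i=\Big(1-\frac{2l_i(y)}L\Big)_+,$$
$$E_1(p)=\int_{\alpha(p)}^p\frac{(x-2l_1(y))_+}{M_1(y)}\,dx,\qquad E_2(p)=\int_p^{\beta(p)}\frac{(L-x-2l_2(y))_+}{M_2(y)}\,dx.$$
The function $D$ will give the dissipation, and $E_1,E_2$ the errors that it has to absorb.

\begin{lemma}\label{lemma-algebra}
\begin{itemize}
\item[(i)] $D(p)$ has the sign of $p-y$, and $\abs D\geq c\,\omega$.
\item[(ii)] $E_1\leq\kappa_1D_+$, $E_2\leq\kappa_2D_-$, and $\kappa_1+\kappa_2<1$.
\item[(iii)] If $\psi$ is Lipschitz and $\psi(y)=\psi(\alpha(y))$, then $\abs{\psi(p)-\psi(\alpha(p))}\leq C\Lip(\psi)\,\omega(p)$.
\end{itemize}
\end{lemma}

\pf Write $l=l_1(y)$ and $M=M_1(y)$. Let $p\geq y$, $\bar l=l_1(p)$ and $s=l_2(p)/l_2(y)\leq1$. By (H3) we have $h_2(p)/h_2(y)\leq h_1(p)/h_1(y)$. Hence $d(p)\leq Ch_1(p)$ and
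\be\label{D-lower}
D(p)\geq\frac{2h_1(p)}M\,(\bar l-sl)\geq\frac{h_1(p)}M\,(p-y).
\ee
This proves (i) for $p\geq y$, and the case $p\leq y$ follows by reflection.

For (ii), note that $E_1(p)=0$ unless $p>2l$, and that $2l\geq y$. So let $p>2l$. Then $E_1=2h_1(p)\mathcal A/M$, where $\mathcal A$ is the mean of $(x-2l)_+$ over $[\alpha(p),p]$. We claim that
$$\mathcal A\leq\frac{p-2l}{p-l}\,(\bar l-l).$$
If $\alpha(p)\geq l$, it suffices to average the inequality $(x-2l)_+\leq\frac{p-2l}{p-l}(x-l)$, valid on $[l,p]$. If $\alpha(p)<l$, then $\mathcal A=\frac{(p-2l)^2}{2(p-\alpha(p))}\leq\frac{p-2l}{p-l}\left(\frac p2-l\right)$, and $\bar l\geq p/2$. The claim is proved. Since $\bar l\leq p$ and $s\leq1$, it implies
$$\mathcal A\leq\frac{p-2l}{p-sl}\,(\bar l-sl).$$
The inequality $\frac{p-2l}{p-sl}\leq1-\frac{2l}L$ is equivalent to $s(L-2l)\leq2(L-p)$. The latter holds because $L-2l\leq L-y\leq2l_2(y)$ and $l_2(p)\leq L-p$. Together with \eqref{D-lower}, this gives $E_1\leq\kappa_1D_+$. The bound for $E_2$ follows by reflection. Each $\kappa_i$ is less than $1$, and if both are positive their sum is $d(y)/L<1$.

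Finally, the left hand side of (iii) is at most $C\Lip(\psi)\min\{\abs{p-y},d(p)\}$, and $d$ is bounded below near $y$. \qed

\section{Linear theory}\label{section-linear}

Once $p$ and $\lambda$ are known, the buyers solve the linear equation
$$\partial_tf_B-\partial_{xx}f_B=\lambda\left[\delta_{\alpha(p)}-\delta_p\right].$$
Indeed, $f_B=f\one_{\{x<p(t)\}}$, and $f$ is smooth across the free boundary. In other words, if $\psi_x(0,t)=0$, then
\be\label{weak}
\frac d{dt}\int f_B\psi\,dx=\int f_B(\psi_t+\psi_{xx})\,dx-\lambda\left[\psi(p,t)-\psi(\alpha(p),t)\right].
\ee
No condition is needed at $x=L$, near which $f_B$ vanishes. Since $f_B$ is continuous, mollification shows that \eqref{weak} remains valid if $\psi$ is continuous and piecewise smooth, with corners at finitely many fixed points; then $\psi_{xx}$ is a measure. The choice $\psi=1$ gives the conservation of mass.

In this section we fix $y\in(0,L)$ and write $l=l_1(y)$, $h=h_1(y)$, $M=2lh$. Thus $0<h\leq l$, $y=l+h$ and $\alpha(y)=l-h$. The adjoint of the problem with price frozen at $y$ has a nonlocal boundary condition, which involves $\psi(y)-\psi(\alpha(y))$. A reflection about the midpoint $l$ splits it into two Dirichlet problems, to which the maximum principle applies.

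\begin{lemma}\label{lemma-phi}
Let $\kappa_1\leq\kappa\leq1$, and let $\theta\in\mathcal C_0^\infty(t_0,t_1)$ with $0\leq\theta\leq1$. There exist $\phi(x,t)$ and $b(t)$ with the following properties for $t_0\leq t<t_1$.
\begin{itemize}
\item[(a)] On $[0,y]$, $\phi$ is $\mathcal C^1$ and piecewise smooth, and
$$\phi_t+\phi_{xx}=b(t),\qquad\phi_x(0,t)=0,\qquad\phi(y,t)-\phi(\alpha(y),t)=\theta(t).$$
\item[(b)] If $t\notin\supp\theta$, then $\phi$ is continuous and piecewise smooth on $[0,L]$, and $\phi_t+\phi_{xx}\geq b(t)$ as measures.
\item[(c)] $0\leq\phi\leq x^2/(2M)$, and $\phi(p,t)-\phi(\alpha(p),t)$ is at most $r_1(p)$ if $p\leq y$, and at most $E_1(p)$ if $p>y$.
\item[(d)] As $t\uparrow t_1$, the function $\kappa x^2/(2M)-\phi$ converges a.e. The limit vanishes on $[0,y]$ and is at least $\kappa(1-\kappa)$ on $(y,L]$.
\end{itemize}
\end{lemma}

\pf We solve, backward in time and one after the other,
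\begin{align*}
&v_t+v_{\xi\xi}=0\ \mbox{ in }(0,h),&&v(0,t)=0,\quad v(h,t)=\theta(t),&&v(\xi,t_1)=\kappa\xi/h,\\
&w_t+w_{xx}=0\ \mbox{ in }(0,l),&&w(0,t)=0,\quad w(l,t)=\tfrac12v_\xi(0,t),&&w(x,t_1)=\kappa x/M.
\end{align*}
Both functions are smooth up to the boundary for $t<t_1$. The maximum principle gives $0\leq v\leq\xi/h$. Hence $0\leq v_\xi(0,t)\leq1/h$, and a second application gives $0\leq w\leq x/M$. Let
$$b(t)=w_x(0,t)\in[0,1/M],\qquad\phi_0(x,t)=\int_0^xw(x',t)\,dx'.$$
Then $(\partial_t+\partial_{xx})\phi_0=b$, and both $\phi_0$ and $x^2/(2M)-\phi_0$ are nondecreasing on $[0,l]$. We define
$$\phi(x,t)=\begin{cases}
\phi_0(x,t),&0\leq x\leq l,\\
\phi_0(2l-x,t)+v(x-l,t),&l<x\leq y,\\
\phi_0(2l-x,t),&y<x\leq2l,\\
(x-2l)^2/(2M),&x>2l,
\end{cases}$$
and restrict it to $[0,L]$.

The boundary condition for $w$ says exactly that $\phi_x$ is continuous at $l$, and (a) follows. If $\theta(t)=0$, then $\phi$ is continuous at $y$. The jump of $\phi_x$ there is $-v_\xi(h,t)$, which is nonnegative because $v\geq0=v(h,t)$. The last two pieces match to first order at $2l$, and for $x>2l$ we have $\phi_t+\phi_{xx}=1/M\geq b$. This proves (b).

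For (c) and (d) we use the identity
\be\label{square}
\frac{(2l-x)^2}{2M}+\frac{x-l}h=\frac{x^2}{2M}.
\ee
It shows at once that $0\leq\phi\leq x^2/(2M)$. Let $p\leq y$, so that $\alpha(p)\leq l-h$. We must check that
$$\phi(p)-\phi(\alpha(p))\leq\frac{p^2-\alpha(p)^2}{2M}=r_1(p).$$
For $p\leq l$ this follows from $w\leq x/M$. For $l<p\leq y$ we have $2l-p\geq\alpha(p)$, so $\phi_0(2l-p)-\phi_0(\alpha(p))\leq[(2l-p)^2-\alpha(p)^2]/(2M)$. We add $v(p-l)\leq(p-l)/h$ and use \eqref{square}.

Now let $y<p\leq2l$. Then $2l-p<l-h\leq\alpha(p)$ and $2l-p<2l-\alpha(p)$. Since $v\geq0$,
$$\phi(\alpha(p))\geq\phi_0\big(\min\{\alpha(p),2l-\alpha(p)\}\big)\geq\phi_0(2l-p)=\phi(p).$$
If $p>2l$, the bound $\phi(x)\geq(x-2l)_+^2/(2M)$ at $x=\alpha(p)$ gives $\phi(p)-\phi(\alpha(p))\leq E_1(p)$. This proves (c).

By \eqref{square}, the limit in (d) is zero on $[0,y]$ and equals $\kappa(x-l)/h\geq\kappa$ on $(y,2l]$. For $2l<x\leq L$ we have $x-2l\leq\kappa_1x\leq\kappa x$. So the limit is at least $\kappa(1-\kappa)x^2/(2M)$, and $x^2\geq4l^2\geq2M$. \qed\\

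The second test function will be used to estimate $f-f_\infty$ in terms of the dissipation.

\begin{lemma}\label{lemma-psi}
Let $\zeta\in\mathcal C_0^\infty((0,y)\times(t_0,t_1))$ with $\abs\zeta\leq1$. There exist $b(t)$ and a continuous, piecewise smooth function $\psi$ on $[0,L]\times[t_0,t_1]$ such that
$$\psi_t+\psi_{xx}=b+\zeta\ \mbox{ on }[0,y),\qquad\psi_t+\psi_{xx}\geq b+\zeta+\one_{\{x>y\}}\ \mbox{ on }[0,L],$$
$$\psi_x(0,t)=0,\qquad\psi(y,t)=\psi(\alpha(y),t),\qquad\abs\psi+\abs{\psi_x}\leq C,$$
and $\psi(\cdot,t_1)$ vanishes on $[0,y]$. The constant $C$ does not depend on $\zeta$, $t_0$ or $t_1$.
\end{lemma}

\pf Solve, with zero data at $t=t_1$,
\begin{align*}
&v_t+v_{\xi\xi}=\zeta(l+\xi,t)-\zeta(l-\xi,t)\ \mbox{ in }(0,h),&&v(0,t)=v(h,t)=0,\\
&w_t+w_{xx}=\zeta_x\ \mbox{ in }(0,l),&&w(0,t)=0,\quad w(l,t)=\tfrac12v_\xi(0,t).
\end{align*}
If $P_s$ is the Dirichlet heat semigroup of an interval, the operators $\partial_xP_s$ and $P_s\partial_x$ have norm at most $Cs^{-1/2}e^{-cs}$ on $L^\infty$. By Duhamel's formula and the maximum principle, $\abs{v_\xi}\leq C$ and $\abs w\leq C$.

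Set $\psi_0=\int_0^xw$ on $[0,l]$ and $\psi_0(x,t)=\psi_0(2l-x,t)+v(x-l,t)$ on $[l,y]$. As before, $\psi_0$ is $\mathcal C^1$ and $\psi_0(y,t)=\psi_0(\alpha(y),t)$. It solves $(\partial_t+\partial_{xx})\psi_0=b+\zeta$, with $b=w_x(0,t)$.

Extend $\psi_0$ to an even function of period $2y$. The extension solves the same equation, with the extended $\zeta$, except for Dirac masses of bounded size at the odd multiples of $y$. Therefore
$$\psi=\psi_0+C_1\Big[(x-y)_+^2+\sum_{n\geq0}\big(x-(2n+1)y\big)_+\Big]$$
has all the required properties if $C_1$ is large enough. \qed

\section{Non-linear theory}\label{section-non-linear}

Let $f$ be a solution on $[0,T)$, where $T\leq\infty$, and set
$$N(t):=\norm{f(t)-f_\infty}_{L^1}=\norm{f_B(t)-f_\infty^+}_{L^1}+\norm{f_V(t)-f_\infty^-}_{L^1}\leq2(m_1+m_2).$$

\subsection{The dissipation inequality}

We begin with an estimate for the buyers alone, at an arbitrary reference price.

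\begin{lemma}\label{lemma-one-sided}
Let $y\in(0,L)$, $\kappa_1\leq\kappa\leq1$ and $0<t_0<t_1<T$. Put $M=M_1(y)$, $\bar\lambda=m_1/M$ and $\bar f=\bar\lambda\,\Theta^+(\cdot;y)$. Let $\chi(t)$ be the indicator function of either $\{p(t)<y\}$ or $\{p(t)\leq y\}$. Then
\be\label{one-sided}
\begin{split}
\kappa(1-\kappa)\int_y^Lf_B(t_1)\,dx\leq{}&\frac{L^2}{2M}\norm{f_B(t_0)-\bar f}_{L^1}\\
&+\int_{t_0}^{t_1}\Big[(\chi-\kappa)\big(\lambda r_1(p)-\bar\lambda\big)+\lambda E_1(p)\Big]\,dt.
\end{split}
\ee
\end{lemma}

\pf Suppose first that $\chi=\one_{\{p<y\}}$. Take $\theta$ as in Lemma \ref{lemma-phi}, with support in the open set $\{p<y\}$, and let $\phi$, $b$ be the corresponding functions. We use $\phi$ in \eqref{weak}. Near a time in $\supp\theta$, the density $f_B$ vanishes in a neighborhood of $[y,L]$, so only property (a) is involved. At all other times (b) applies, and $f_B\geq0$. In both cases, (c) gives
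$$\frac d{dt}\int f_B\phi\geq m_1b-\lambda\left[\chi\,r_1(p)+E_1(p)\right].$$
Here we have also used that, when $p(t)=y$, the bracket in \eqref{weak} equals $\theta(t)=0$.

The function $\bar f$ satisfies \eqref{weak} with price $y$ and flux $\bar\lambda$, so by (a)
$$\frac d{dt}\int\bar f\phi=m_1b-\bar\lambda\theta.$$
Moreover, \eqref{weak} gives $\frac d{dt}\int f_B\,x^2/(2M)=\bar\lambda-\lambda r_1(p)$. Thus $\Psi=\kappa x^2/(2M)-\phi$ satisfies
$$\frac d{dt}\int(f_B-\bar f)\Psi\leq\kappa\big(\bar\lambda-\lambda r_1(p)\big)-\bar\lambda\theta+\lambda\chi\,r_1(p)+\lambda E_1(p).$$
We integrate over $(t_0,t_1)$. At $t_0$ we use $\abs\Psi\leq L^2/(2M)$, and at $t_1$ we use (d). Letting $\theta$ increase to $\chi$ yields \eqref{one-sided}.

For $\chi=\one_{\{p\leq y\}}$, apply the first case at prices $y'>y$ and let $y'\downarrow y$. This is allowed because $\kappa_1$ is nonincreasing in $y$. The indicators converge pointwise, and every other term is continuous in $y$. \qed\\

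From now on $y=p_\infty$.

\begin{prop}\label{prop-dissipation}
For $0\leq t_0<t_1<T$,
\be\label{dissipation}
\int_y^Lf_B(t_1)\,dx+\int_0^yf_V(t_1)\,dx+\int_{t_0}^{t_1}\lambda\,\omega(p)\,dt\leq CN(t_0).
\ee
\end{prop}

\pf By continuity we may assume $t_0>0$. Lemma \ref{lemma-algebra} allows us to fix $\kappa$ with $\kappa_1<\kappa<1-\kappa_2$. Apply Lemma \ref{lemma-one-sided} to the buyers, with $\kappa$ and $\chi=\one_{\{p\leq y\}}$. Apply its reflected version to the vendors, with $1-\kappa$ and $1-\chi=\one_{\{p>y\}}$. In both cases $\bar\lambda=\lambda_\infty$, so the sum of the two integrands is
$$(\chi-\kappa)(\lambda r_1-\lambda_\infty)+(\kappa-\chi)(\lambda r_2-\lambda_\infty)+\lambda(E_1+E_2)=\lambda\left[(\chi-\kappa)D+E_1+E_2\right].$$
By Lemma \ref{lemma-algebra}, the last bracket is at most $-(\kappa-\kappa_1)\abs D$ when $p>y$, and at most $-(1-\kappa-\kappa_2)\abs D$ when $p\leq y$. Since $\abs D\geq c\,\omega$, the proposition follows. \qed

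\subsection{Global exponential decay}

\begin{prop}\label{prop-integral}
There are $C_0,\gamma_0>0$ such that
$$S(t):=\int_t^T\big(N+\lambda\,\omega(p)\big)\,d\tau\leq C_0e^{-\gamma_0t}N(0)\quad\mbox{for }0\leq t<T.$$
\end{prop}

\pf Let $u=f_B-f_\infty^+$. Take $\zeta$ and $\psi$ as in Lemma \ref{lemma-psi}, and subtract the identities \eqref{weak} for $f_B$ and $f_\infty^+$. The terms with $b$ cancel, because the masses agree. By Lemma \ref{lemma-algebra}(iii),
$$\frac d{dt}\int u\psi\geq\int_0^yu\zeta\,dx+\int_y^Lf_B\,dx-C\lambda\,\omega(p).$$
We integrate in time and take the supremum over $\zeta$. This gives
$$\int_{t_0}^{t_1}\norm u_{L^1}dt\leq CN(t_0)+C\int_y^Lf_B(t_1)\,dx+C\int_{t_0}^{t_1}\lambda\,\omega(p)\,dt,$$
and the right hand side is at most $CN(t_0)$ by \eqref{dissipation}. The same holds for the vendors. Letting $t_1\uparrow T$, we obtain $S(t)\leq C_0N(t)\leq-C_0S'(t)$. The claim follows with $\gamma_0=1/C_0$. \qed\\

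Next we locate the price.

\begin{lemma}\label{lemma-price}
For every $\epsilon>0$ there is $\rho>0$ such that $e^{-\gamma_0t}N(0)\leq\rho$ implies $\abs{p(t)-y}<\epsilon$.
\end{lemma}

\pf We may assume $y-\epsilon>\alpha(y)$. Fix a nonzero function $0\leq\eta\in\mathcal C_0^\infty(y-\epsilon,y)$, and let $z(t)=\int(f_B-f_\infty^+)\eta$. Since $\eta(y)=\eta(\alpha(y))=0$, identity \eqref{weak} and Lemma \ref{lemma-algebra}(iii) give
$$\abs z+\abs{z'}\leq C_\epsilon\big(N+\lambda\,\omega(p)\big).$$
Hence $\abs{z(t)}\leq C_\epsilon S(t-1)$ for $t\geq1$, and $\abs{z(t)}\leq C_\epsilon(N(0)+S(0))$ for $t\leq1$. In both cases $\abs{z(t)}\leq C_\epsilon e^{-\gamma_0t}N(0)$. If $p(t)\leq y-\epsilon$, however, then $\abs{z(t)}=\int f_\infty\eta$, which is a fixed positive number. This is impossible for small $\rho$. The vendors exclude $p(t)\geq y+\epsilon$ in the same way. \qed\\

Once the price is near $y$, the sources stay away from it, and weak estimates improve to strong ones. Let $T=\infty$ and write
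$$U=f-f_\infty,\qquad q=p-y,\qquad\Lambda=\lambda-\lambda_\infty.$$
We denote by $H^{-3}$ the space with norm $\norm U_{-3}^2=\sum(1+n^2)^{-3}\abs{U_n}^2$, where $U_n$ are the coefficients of $U$ in the basis $\cos(n\pi x/L)$. Note that $\norm U_{-3}\leq CN$.

\begin{lemma}\label{lemma-smoothing}
There is $t_*$ such that $\mathcal N(t)\leq C\int_{t-2}^t\norm{U}_{-3}\,d\tau$ for all $t\geq t_*$.
\end{lemma}

\pf Choose $\epsilon_0>0$ so that, whenever $\abs q\leq\epsilon_0$, the price is in $J$ and both sources are at distance at least $\epsilon_0$ from $J$. Since $N(0)\leq2(m_1+m_2)$, Lemma \ref{lemma-price} gives a $t_*$, independent of the solution, such that $\abs q\leq\epsilon_0$ for $t\geq t_*-2$. For these times $U$ is caloric in the $\epsilon_0$-neighborhood of $J$.

Let $\sigma=\int_{t-2}^t\norm U_{-3}$. The derivatives of a caloric function at interior points are its integrals against smooth kernels with compact support in $x$. Therefore $\norm{U(\tau)}_{\mathcal C^\nu(J)}\leq C\sigma$ for $\tau\in[t-1,t]$. As $f_\infty=\lambda_\infty(y-x)$ on $J$, we have
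$$\lambda_\infty q=U(p),\qquad\Lambda=-U_x(p),\qquad\lambda p'=U_{xx}(p),\qquad\lambda'=-U_{xxx}(p)-U_{xx}(p)\,p'.$$
By Proposition \ref{prop-integral} we can increase $t_*$ so that $\sigma$ is small and $\lambda\geq\lambda_\infty/2$. It follows that $\abs q+\abs\Lambda+\abs{p'}+\abs{\lambda'}\leq C\sigma$ on $[t-1,t]$.

The map $p\mapsto\Theta(\cdot;p)$ is Lipschitz with values in $W^{1,1}\subset L^\infty$, so $\lambda\Theta(\cdot;p)-f_\infty$ has norm at most $C\sigma$ in $W^{1,1}$. The remainder $g=f-\lambda\Theta(\cdot;p)$ solves
$$g_t-g_{xx}=-\partial_t\big(\lambda\Theta(\cdot;p)\big)$$
with Neumann conditions, and the right hand side is bounded by $C\sigma$. There is a time in $[t-1,t-1/2]$ at which $\norm g_{-3}\leq C\sigma$. Duhamel's formula from that time gives $\norm{g(t)}_{W^{1,\infty}}\leq C\sigma$. \qed\\

\noindent\emph{Proof of Theorem \ref{thm-global}: } By Lemma \ref{lemma-smoothing}, $\mathcal N(t)\leq CS(t-2)$ for $t\geq t_*$. Thus Proposition \ref{prop-integral} gives \eqref{decay} with $\gamma=\gamma_0$. The second assertion is contained in Lemma \ref{lemma-price}. \qed

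\subsection{The optimal rate}

Assume that $\alpha,\beta$ are $\mathcal C^2$ on $[y-\epsilon_0,y+\epsilon_0]$, after decreasing $\epsilon_0$ if necessary. Let $Q=\lambda q$ and $\psi_\mu(x)=(\cosh kx-1)/k^2$, and consider the moments
$$\M_1=\int(f_B-f_\infty^+)\,\psi_\mu(x)\,dx,\qquad\M_2=\int(f_V-f_\infty^-)\,\psi_\mu(L-x)\,dx.$$
Since $\psi_\mu''=\mu\psi_\mu+1$, identity \eqref{weak} gives $\M_i'=\mu\M_i-\lambda\Phi_i(p,\mu)+\lambda_\infty\Phi_i(y,\mu)$. Therefore, as long as $\abs q\leq\epsilon_0$,
\be\label{moments}
\M_i'=\mu\M_i-\Phi_i(y,\mu)\,\Lambda-\partial_p\Phi_i(y,\mu)\,Q+O(\lambda q^2).
\ee
The remainder is entire in $\mu$, and its bound is locally uniform in $\mu$.\\

\noindent\emph{Proof of Theorem \ref{thm-rate}: } Suppose that \eqref{decay} holds with an exponent $\gamma\in(0,\gamma_*)$, and let $\gamma_1=\min\{2\gamma,\gamma_*\}$. We show that it holds with any $\gamma'\in(\gamma,\gamma_1)$. Finitely many such steps, starting from Theorem \ref{thm-global}, prove the first assertion.

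We write $N_0=N(0)$ and then move the origin of time to $t_*$. A hat denotes the Laplace transform. We call a function of $t$ \emph{quadratic} if it is bounded by $CN_0e^{-2\gamma t}$; an example is $\lambda q^2$. The transform of such a function is holomorphic for $\re\mu>-2\gamma$, and is bounded by $CN_0$ for $\re\mu\geq-\gamma'$.

Multiply \eqref{moments} by $e^{-\mu t}$ and integrate. We see that $\Phi_i\hat\Lambda+\partial_p\Phi_i\hat Q$ extends holomorphically to $\re\mu>-2\gamma$, for $i=1,2$. The determinant of this linear system is $-\Delta$. Hence $\hat\Lambda$ and $\hat Q$ extend holomorphically to $\mathcal O=\{\re\mu>-\gamma_1\}$, and they are $O(N_0)$ on compact subsets of $\mathcal O$.

Next we expand the sources in \eqref{P}:
$$U_t-U_{xx}=\Lambda S_0+QS_1+R,$$
where
$$\langle S_0,\psi\rangle=\psi(\alpha(y))-\psi(\beta(y)),\qquad\langle S_1,\psi\rangle=\alpha'(y)\psi'(\alpha(y))-\beta'(y)\psi'(\beta(y)),$$
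and $\abs{\langle R,\psi\rangle}\leq C\lambda q^2\norm\psi_{\mathcal C^2([0,L]\setminus J)}$. All three terms belong to $H^{-3}$. Therefore
\be\label{resolvent}
\hat U=(\mu-\partial_{xx})^{-1}\left[U(0)+\hat\Lambda S_0+\hat QS_1+\hat R\right].
\ee
This formula continues $\hat U$ meromorphically to $\mathcal O$. The only possible poles are simple ones at $-(n\pi/L)^2$, with residue a multiple of $\cos(n\pi x/L)$. On the other hand, Taylor's formula at $x=p$ shows that $Q-U(y)$ and $\Lambda+U_x(y)$ are quadratic. Hence $\hat U(y)$ and $\hat U_x(y)$, computed from \eqref{resolvent}, have no poles in $\mathcal O$. A cosine and its derivative cannot both vanish at $y$, so all the residues are zero. Thus $\hat U$ is holomorphic in $\mathcal O$. By \eqref{resolvent} and the maximum modulus principle, it is $O(N_0)$ on compact subsets.

It remains to consider large $\mu$. The Green function of $\mu-\partial_{xx}$ is
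$$G_\mu(x,z)=\frac{\cosh(k\min\{x,z\})\cosh(k(L-\max\{x,z\}))}{k\sinh kL}.$$
As $\abs\mu\to\infty$ with $\re\mu\geq-\gamma'$, the functions $G_\mu(y,\cdot)$ and $\partial_xG_\mu(y,\cdot)$ stay bounded in $L^1$ and tend to zero in $\mathcal C^2([0,L]\setminus J)$. Also $\norm{U(0)}_{L^\infty}\leq CN_0$. Evaluating \eqref{resolvent} and its derivative at $y$, we find for large $\abs\mu$
$$\lvert\hat\Lambda\rvert+\lvert\hat Q\rvert\leq\tfrac12\big(\lvert\hat\Lambda\rvert+\lvert\hat Q\rvert\big)+CN_0.$$
Going back to \eqref{resolvent}, we conclude that
$$\lVert\hat U\rVert_{-3}\leq\frac{CN_0}{1+\abs\mu}\quad\mbox{for }\re\mu\geq-\gamma'.$$
By the Paley--Wiener theorem, $\int_0^\infty e^{2\gamma't}\norm U_{-3}^2dt\leq CN_0^2$. Lemma \ref{lemma-smoothing} now gives \eqref{decay} with exponent $\gamma'$.

For the second assertion we return to the original time. Suppose that \eqref{decay} holds for some $\gamma>\gamma_*$, and take a zero $\mu$ of $\Delta$ with $-\re\mu<\gamma$. There is a nontrivial combination $\M=A_1\M_1+A_2\M_2$ for which the terms with $\Lambda$ and $Q$ in \eqref{moments} cancel. Given $0<\epsilon<\epsilon_0$, Lemma \ref{lemma-price} shows that $\abs q<\epsilon$ for all times if $N(0)$ is small. Then
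$$\Big\lvert\frac d{dt}\big(e^{-\mu t}\M\big)\Big\rvert\leq C\epsilon\,e^{-t\re\mu}\lambda\abs q.$$
We integrate over $(0,\infty)$, using \eqref{dissipation} up to time $t_*$ and \eqref{decay} afterwards. Since $e^{-\mu t}\M\to0$, we obtain $\abs{\M(0)}\leq C\epsilon N(0)$. In other words, $\M(0)=o(N(0))$ as $N(0)\to0$.

But $\psi_\mu$ is not constant on any interval. So there is a smooth $\eta$ of mean zero, compactly supported in $(0,y)$ or in $(y,L)$, such that for $f_I=f_\infty+\delta\eta$ the moment $\M(0)$ is a nonzero multiple of $\delta$. Approximating this datum within $o(\delta)$ in $L^1$ by data of global solutions gives a contradiction. \qed\\

\noindent\emph{Proof of Corollary \ref{cor-LL}: } The first statement follows from Lemma \ref{lemma-price}. Since $\Phi_i=2k^{-2}\sinh(kl_i)\sinh(kh_i)$, with $h_i=a/2$ and $l_1+l_2=L-a$ near $p_\infty$, we get
$$\Delta=4k^{-3}\sinh^2(ka/2)\,\sinh(k(L-a)).$$
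Its zeros are $-(2\pi n/a)^2$ and $-(\pi n/(L-a))^2$, for $n\geq1$. By (H2), $a<L/2$, so the largest is $-\pi^2/(L-a)^2$. \qed

\subsection{Some final remarks}

\noindent\emph{The original equation.} As long as its price lies in $(a,L-a)$, a solution of \eqref{LL} solves \eqref{P} for the rule \eqref{rescue} with $\vartheta=1$. By \cite{CMW}, a solution with $L^2$ datum can be continued until the price reaches $a$ or $L-a$. If $a<p_\infty<L-a$ and $\norm{f_I-f_\infty}_{L^1}$ is small, Lemma \ref{lemma-price} prevents this. Inspection of the proofs shows that the constants are locally uniform with respect to such masses. So we recover the local existence and stability of \cite{GG2}, with smallness required only in $L^1$.\\

\noindent\emph{The spectral gap.} The exponent in Corollary \ref{cor-LL} is attained by an explicit solution, which we take from the transformation of \cite{CMW}. Let $k=\pi/(L-a)$ and, for small $\delta\neq0$,
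$$F=\lambda_\infty(p_\infty-x)+\delta e^{-k^2t}\sin\big(k(x-a/2)\big)\quad\mbox{on }[0,L],$$
with $F=0$ outside $[0,L]$. The function $F$ is caloric and decreasing on $[0,L]$, with $F_x(0)=F_x(a)$ and $F_x(L)=F_x(L-a)$. Hence $f=F-F^+(\cdot+a)+F^-(\cdot-a)$ solves \eqref{LL} with the masses of $f_\infty$, and $f(p_\infty,t)$ is a nonzero multiple of $e^{-k^2t}$.

In the arXiv version of \cite{GG2}, where $L=A+B$, decay is stated for all exponents below
$$\min\left\{\Big(\frac{2\pi}{2A-a}\Big)^2,\Big(\frac{2\pi}{2B-a}\Big)^2,\Big(\frac\pi a\Big)^2\right\}.$$
This number is larger than $k^2$, so it has to be replaced by $\pi^2/(L-a)^2$. The difference appears to come from the sign of the $\delta'$ terms in the linearized operator there.\\

\noindent\emph{The hypotheses.} Condition (H3) cannot simply be omitted. In \eqref{rescue}, let $\alpha$ rise steeply from $p-a$ to $p-a/2$ at some price in $(a/\vartheta,L)$, and keep $\beta$ unchanged. Then $M_1/M_2$ is not monotone, and some masses admit several equilibria.

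Two questions are not addressed here. We have not proved global existence for general rules satisfying (H1)--(H3); for the rescue plan we rely on \cite{CGGK}. Also, when $p_\infty$ falls exactly on a corner of $\alpha$ or $\beta$, Theorem \ref{thm-global} gives exponential convergence, but we have not determined the best exponent.

\begin{thebibliography}{99}

\bibitem{BP} I. Ben-Ari and R. G. Pinsky. Spectral analysis of a family of second-order elliptic operators with nonlocal boundary condition indexed by a probability measure. \emph{J. Funct. Anal.} 251 (2007), 122--140.

\bibitem{BPW} M. Burger, J.-F. Pietschmann and M.-T. Wolfram. Data assimilation in price formation. arXiv:1905.13733.

\bibitem{CMP} L. A. Caffarelli, P. A. Markowich and J.-F. Pietschmann. On a price formation free boundary model by Lasry and Lions. \emph{C. R. Math. Acad. Sci. Paris} 349 (2011), 621--624.

\bibitem{CMW} L. A. Caffarelli, P. A. Markowich and M.-T. Wolfram. On a price formation free boundary model by Lasry and Lions: the Neumann problem. \emph{C. R. Math. Acad. Sci. Paris} 349 (2011), 841--844; arXiv:1106.3851.

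\bibitem{CGGK} L. Chayes, M. d. M. Gonz\'alez, M. P. Gualdani and I. Kim. Global existence and uniqueness of solutions to a model of price formation. \emph{SIAM J. Math. Anal.} 41 (2009), 2107--2135; arXiv:0902.3851.

\bibitem{Datko} R. Datko. Uniform asymptotic stability of evolutionary processes in a Banach space. \emph{SIAM J. Math. Anal.} 3 (1972), 428--445.

\bibitem{GG1} M. d. M. Gonz\'alez and M. P. Gualdani. Asymptotics for a symmetric equation in price formation. \emph{Appl. Math. Optim.} 59 (2009), 233--246.

\bibitem{GG2} M. d. M. Gonz\'alez and M. P. Gualdani. Asymptotics for a free boundary model in price formation. \emph{Nonlinear Anal.} 74 (2011), 3269--3294; arXiv:0811.1636.

\bibitem{GGS} M. d. M. Gonz\'alez, M. P. Gualdani and J. Sol\`a-Morales. Instability and bifurcation in a trend depending price formation model. arXiv:1306.1116.

\bibitem{GK} I. Grigorescu and M. Kang. Brownian motion on the figure eight. \emph{J. Theoret. Probab.} 15 (2002), 817--844.

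\bibitem{KW} M. Kolb and A. W\"ubker. On the spectral gap of Brownian motion with jump boundary. arXiv:1101.3556.

\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.} 2 (2007), 229--260.

\end{thebibliography}

\end{document}
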